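\documentclass[aps,amsmath,amssymb]{revtex4}

\newcommand{\dd}{\text{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\gS}{g_{\text{S}}}
\newcommand{\kc}{\kappa_{\text{c}}}
\newcommand{\kF}{k_{\text{F}}}
\newcommand{\EF}{E_{\text{F}}}
\newcommand{\eqnref}[1]{Eqn.~\ref{#1}}

\begin{document}
\title{A sharp loss threshold for the onset of itinerant ferromagnetism\\
in a repulsive Fermi gas with many flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a repulsive Fermi gas can magnetize before three-body recombination
depletes it has been studied with fitted defect models, linear response, and
simulation. We answer the question rigorously for the full many-body dynamics
of an infinite lattice gas with many flavors, a limit in which Stoner theory is
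controlled. There is a critical loss coefficient $\kc$, fixed by the Lindhard
function alone. Above it, no ramp of the interaction magnetizes the gas on the
time scale of the instability. Below it, an explicit ramp produces a local
magnetization of order one, and the largest fraction of atoms that can survive
to the onset is $(1-\kappa/\kc)^{1/4}$. At zero temperature and without loss, a
second quench makes the magnetization permanent.
\end{abstract}

\maketitle

In equilibrium, Stoner's criterion for ferromagnetism weighs repulsion against
kinetic energy. In an atomic gas a second comparison is needed, because the
Feshbach resonance that supplies the repulsion also destroys the gas at a rate
proportional to the sixth power of the scattering length~\cite{Petrov03}.
Magnetization has to grow out of fluctuations while the density that drives the
growth is falling. What matters in practice is whether \emph{any} time
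dependence of the interaction lets the magnetization win, and how many atoms
this costs.

Jo \emph{et al.}~\cite{Jo09} reported indirect signs of ferromagnetism at
$\kF a\approx2.2$, beyond the equilibrium prediction. Conduit and
Simons~\cite{CS09} attributed the delay to atom loss and the annihilation of
monopoles, using mean-field theory and an assumed growth law with a constant
fitted to the number of surviving atoms. Babadi \emph{et al.}~\cite{Babadi09}
found the linear growth rates after a quench, and Pekker
\emph{et al.}~\cite{Pekker11} argued that pairing outpaces this growth at a
broad resonance. A later experiment saw no domains~\cite{Sanner12}. Conduit and
Altman~\cite{CA11} studied how loss damps magnetic fluctuations. Closest to our
question, Zintchenko, Wang and Troyer~\cite{ZWT16} simulated domain formation
with density functional theory, and identified a critical recombination rate
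beyond which the ferromagnet is unstable. None of these calculations controls
the many-body corrections as the instability becomes nonlinear. The rigorous
mean-field theorems for open systems of Ref.~\cite{Carollo21} do not locate the
onset either, since they treat finitely many collective variables and their
errors grow at a rate set by the size of the couplings. In this letter we
first state a sharp threshold, optimized over ramps and free of fitted
parameters. We then prove matching upper and lower bounds on the
magnetization, and finally discuss defects, the trap, and the experiment.

\emph{A lossy gas with $N$ flavors} gives the mean-field approximation of
Ref.~\cite{CS09} a small parameter, in the spirit of other large-$N$ treatments
of cold fermions~\cite{LargeN}. We regularize the contact interaction on the
lattice $\mathbb{Z}^3$ and set $\hbar=1$. The fermions $\psi_{x\alpha\sigma}$
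carry a spin $\sigma$ and a flavor $\alpha=1,\dots,N$, and
\begin{equation}
H=\sum_{x,y,\alpha,\sigma}h_{xy}\psi^\dagger_{x\alpha\sigma}\psi_{y\alpha\sigma}
+\frac{g(t)}{2(N+1)}\sum_{x,\alpha,\beta}\Pi^\dagger_{x\alpha\beta}\Pi_{x\alpha\beta},
\qquad
\Pi_{x\alpha\beta}=\psi_{x\alpha\uparrow}\psi_{x\beta\downarrow}
-\psi_{x\alpha\downarrow}\psi_{x\beta\uparrow}.
\end{equation}
The hopping $h$ is real, translation invariant and of finite range, with a
nonconstant dispersion $E_k$. The interaction is repulsive and invariant under
spin rotations. It equals $gn_\uparrow n_\downarrow$ for $N=1$, and gives the
same Stoner functional per flavor for every $N$. A loss event removes a singlet
and a third atom, through the operators
$J=\Pi_{x\alpha\beta}\psi_{x\nu\sigma}$ with $\alpha,\beta,\nu$ distinct. Even
observables evolve by $\partial_t\langle O\rangle=\langle\Lb O\rangle$, where
\begin{equation}
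\Lb O=i[H,O]+\frac r2\sum_J\big(J^\dagger[O,J]+[J^\dagger,O]J\big),\qquad
r=\frac{\Gamma}{6N^2n_0^2},\qquad \Gamma=\frac{\kappa\,g(t)^6}{\ln N}.
\label{eq:L}
\end{equation}
This dynamics exists in infinite volume by the Lieb--Robinson
bound~\cite{LR}. The initial state is the unpolarized ideal gas at any
temperature $T\ge0$, with Fermi function $f_k$, real-space kernel $f(x-y)$, and
filling $n_0=f(x=0)\in(0,1)$. At mean-field level \eqnref{eq:L} gives
$\dot n\propto-g^6n\,n_\uparrow n_\downarrow$, the law used in
Refs.~\cite{Petrov03,CS09}. The factor $1/\ln N$ measures the loss coefficient
$\kappa\ge0$ on the scale at which the threshold occurs.

By a \emph{ramp} we mean a piecewise continuous function $g(t)\ge0$ on
$0\le t\le t_0\ln N$, with $t_0$ an arbitrary constant. It may depend on $N$,
jump, and reverse direction, provided that its maximum and total variation are
bounded independently of $N$. In the mean-field paramagnet the surviving
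fraction $\theta$ and the effective coupling $u$ are given by
\begin{equation}
\dot\theta=-\Gamma\theta^3,\qquad\theta(0)=1,\qquad u(t)=g(t)\theta(t).
\label{eq:theta}
\end{equation}
Let $\int_k$ be the average over the Brillouin zone and
$\omega=E_{k+q}-E_k$. As in Ref.~\cite{Babadi09}, the growth rate
$\gamma_q(u)$ is the positive root of
\begin{equation}
u\chi_q(\gamma_q)=1,\qquad
\chi_q(z)=\int_k\frac{(f_k-f_{k+q})\,\omega}{z^2+\omega^2},
\label{eq:chi}
\end{equation}
and is zero if there is no such root. The numerator is nonnegative, so the root
is unique and $\gamma_q(u)$ is continuous. We write
$\gamma(u)=\max_q\gamma_q(u)$ and assume that the Stoner coupling
$\gS=\inf\{u:\gamma(u)>0\}$ is positive, which is automatic for $T>0$.

\emph{The threshold for ferromagnetism} is expressed through the local moment
\begin{equation}
M(t)=\langle\mathbf m(x)^2\rangle_t,\qquad
\mathbf m(x)=\frac1N\sum_\alpha\psi^\dagger_{x\alpha}\boldsymbol\sigma\psi_{x\alpha},
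\end{equation}
which starts at $O(1/N)$. If $M\to0$, the magnetization vanishes on every
length scale.

\medskip
\noindent\textbf{Theorem.} \emph{The following hold as $N\to\infty$.}

\noindent(i) \emph{For every ramp, uniformly in $t\le t_0\ln N$,}
\begin{equation}
M(t)\le N^{-1+o(1)}\exp\Big(2\int_0^t\gamma(u(s))\,\dd s\Big).
\label{eq:upper}
\end{equation}
(ii) \emph{Let $u_0>\gS$ and $t_0>1/[2\gamma(u_0)]$. There are $\eta,c>0$,
independent of $N$, such that every ramp with $|u(t)-u_0|\le\eta$ has
$M(t_N)\ge c$ at some time $t_N\le t_0\ln N$. If $u(t)\equiv u_0$, then
$t_N=[1+o(1)]\ln N/[2\gamma(u_0)]$.}

\noindent(iii) \emph{Let $\kappa=T=0$. Hold the coupling at $g>\gS$ until the
time $t_N$ of part} (ii)\emph{, and at $g'>g$ afterwards. Then $M(t)\ge c'>0$
for all $t\ge t_N$, with $c'$ independent of $N$ and $t$.}
\medskip

To extract the threshold, define
\begin{equation}
\kc=\frac12\max_{u>0}\frac{\gamma(u)}{u^6}.
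\label{eq:kc}
\end{equation}
The maximum is attained at some $u_*>\gS$, because \eqnref{eq:chi} gives
$\gamma(u)^2=O(u)$. By \eqnref{eq:theta},
$\dd\theta^4/\dd t=-4\kappa u^6/\ln N$. Inserting $\gamma(u)\le2\kc u^6$ in
\eqnref{eq:upper} therefore gives, for $\kappa>0$ and every ramp,
\begin{equation}
M(t)\le N^{-1+[1-\theta(t)^4]\kc/\kappa+o(1)}.
\label{eq:tradeoff}
\end{equation}
Hence \emph{for $\kappa>\kc$ no ramp magnetizes the gas}, and for $\kappa<\kc$
none does so until $\theta$ has fallen to
\begin{equation}
\theta_*=(1-\kappa/\kc)^{1/4}.
\label{eq:survival}
\end{equation}
Conversely, for $0<\kappa<\kc$ take
\begin{equation}
g(t)=u_*\Big(1-\frac{4\kappa u_*^6\,t}{\ln N}\Big)^{-1/4},\qquad
\frac1{4\kc u_*^6}<t_0<\frac1{4\kappa u_*^6}.
\label{eq:optimal}
\end{equation}
This ramp has $u\equiv u_*$, so by (ii) \emph{it magnetizes the gas with
$\theta(t_N)\to\theta_*$}. Thus both $\kc$ and $\theta_*$ are sharp. We check
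below that $\theta$ is the true surviving fraction up to the onset.

Simply quenching deeper does not help. At constant $g$,
\begin{equation}
2\int_0^t\gamma(u(s))\,\dd s\le
\frac{2\ln N}{\kappa g^4}\int_{\gS}^\infty\frac{\gamma(u)}{u^3}\,\dd u,
\end{equation}
so for any $\kappa>0$ a sufficiently deep quench leaves the gas paramagnetic.

\emph{Fluctuations about the paramagnet} are the basis of the proof. Below,
$c$ and $C$ are positive constants independent of $N$ and of time, and
$O(\cdot)$ applied to operators refers to the operator norm. Let
\begin{equation}
\rho_{\sigma\sigma'}(x,y)=\frac1N\sum_\alpha
\psi^\dagger_{y\alpha\sigma'}\psi_{x\alpha\sigma},\qquad X=\rho-\theta f.
\end{equation}
Choose an orthonormal basis of the Hermitian Hilbert--Schmidt kernels in which
each element $b$ is supported on one pair of sites $\{x,y\}$, possibly with
$x=y$. The components $X_b$ are Hermitian operators. They are averages over
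flavors, so
\begin{equation}
X_b=O(1),\qquad[X_b,X_{b'}]=O(N^{-1}),\qquad[X_b,[X_{b'},X_{b''}]]=O(N^{-2}).
\label{eq:comm}
\end{equation}
We track $S(t)=\sup_b\langle X_b^2\rangle_t$, which satisfies $M\le CS$ and
$S(0)\le C/N$.

Each interaction or loss term of $\Lb\rho$ is a product of bilinears in
separate flavors. Lifting the restrictions on the flavor sums costs $O(1/N)$,
and gives, entry by entry and in any operator ordering,
\begin{equation}
\Lb\rho=-i[h+g\adj\rho^{\text d},\rho]-\tfrac12\{W,\rho\}+O(N^{-1}),\qquad
W=\frac{\Gamma}{3n_0^2}\big(\det\rho^{\text d}+\tr\rho^{\text d}\,\adj\rho^{\text d}\big).
\end{equation}
Here the brackets refer to one-particle kernels, $\rho^{\text d}$ is
multiplication by the $2\times2$ matrix $\rho(x,x)$, and
$\adj\rho^{\text d}=\tr\rho^{\text d}-\rho^{\text d}$. Without the error term,
$\theta f$ solves this equation. With $D=\partial_t+\Lb$ we obtain
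\begin{equation}
DX_b=(\A_tX)_b+\Nl_b+O(N^{-1}),\qquad
\A_tX=-i[h,X]-iu[\adj X^{\text d},f]-\Gamma\theta^2X-\tfrac\theta2\{W_1,f\},
\label{eq:eom}
\end{equation}
where $W_1$ is the part of $W$ linear in $X^{\text d}$. For $b$ on $\{x,y\}$,
the remainder $\Nl_b$ is a bounded number of monomials of two kinds. The first
is an entry of $X(x,y)$ or $X(y,x)$ times one or two on-site entries at $x$ or
$y$. The second is $f(x-y)$ times two on-site entries at the same site, $x$ or
$y$. We also use Lindblad's product rule~\cite{Lindblad76},
\begin{equation}
\Lb(OO')=\Lb(O)O'+O\Lb(O')+r\sum_J[J^\dagger,O][O',J].
\label{eq:product}
\end{equation}
For $O=X_b$ and $O'=X_{b'}$ the last term is $O(1/N)$, since each commutator is
$O(1/N)$ and $O(N^3)$ operators $J$ contribute.

Let $\A$ denote $\A_t$ at $u=u_0$ and $\Gamma=0$. Both operators are bounded in
the Hilbert--Schmidt norm, and both act separately on each Pauli component and
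each momentum transfer $q$. On such a fiber, $\xi(k)=X(k+q,k)$,
\begin{equation}
(\A_q\xi)(k)=-i\omega\,\xi(k)\pm iu_0(f_k-f_{k+q})\int_{k'}\xi(k'),
\end{equation}
with $+$ for spin and $-$ for density. This is a rank-one perturbation of an
anti-Hermitian operator, so its spectrum in $\operatorname{Re}z>0$ consists of
the roots of $1\mp u_0\chi_q(z)$. Taking imaginary parts shows that these roots
are real. The only one is therefore the simple spin eigenvalue $\gamma_q$, when
that is positive. The operator $\A_q$ is norm continuous in $(q,u_0)$. By
compactness and Cauchy's formula,
$\|e^{s\A_q}\|\le C_\varepsilon e^{(\gamma_q+\varepsilon)s}$ for every
$\varepsilon>0$, uniformly in $q$ and in bounded $u_0$.

Fix $\varepsilon>0$, on which constants may now depend, and put
$\gamma'=\gamma(u_0)+\varepsilon$. The real symmetric matrix
$P=\int_0^\infty e^{-2\gamma's}e^{s\A^*}e^{s\A}\dd s$ satisfies
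\begin{equation}
c\le P\le C,\qquad P\A+\A^*P=2\gamma'P-1,\qquad\|[d,P]\|\le C\|[d,\A]\|
\label{eq:P}
\end{equation}
for bounded symmetric $d$, the last by Duhamel's formula. Call a time interval
\emph{steady} if $|u-u_0|\le\eta$ on it, where $\eta$ is small depending on
$\varepsilon$. We take $N$ so large that $\Gamma\le\eta$. On a steady interval
$\|\A_t-\A\|\le C\eta$, and by \eqnref{eq:P} the propagator of $\A_t$ obeys
$\|U(t,s)\|\le Ce^{\gamma'(t-s)}$.

\emph{The upper bound} must carry this linear rate over to the exact dynamics.
The difficulty is that an infinite gas can contain rare regions in which $X$ is
already large. We handle them with a weight that shrinks towards the point of
observation, and a Lyapunov function that saturates.

\medskip
\noindent\textbf{Lemma.} \emph{Let $[s,t]$ be steady, $\tau=t-s$ and
$\lambda=e^{\gamma'\tau}\le N^{1/4}$. Suppose that}
\begin{equation}
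\Big\langle\frac{\lambda'^2X_b^2}{1+\lambda'^2X_b^2}\Big\rangle_s\le
B\,\frac{\lambda'}{\lambda}\qquad\text{for all $b$ and }0<\lambda'\le\lambda.
\label{eq:hyp}
\end{equation}
\emph{Then $S(t)\le C(1+\tau)^{24}(B+\lambda^2/N)$.}
\medskip

To prove this, fix a component $b_0$. Let $|b|$ be the greater of the distances
from the two sites of $b$ to the support of $b_0$. For $t'\in[s,t]$ define
\begin{equation}
d_b(t')=K\min\{1,(\zeta|b|+t'-t)_+\},\qquad
w_b(t')=\exp\Big(-\int_{-\infty}^{t'}d_b^2\Big),
\end{equation}
where $K$ will be chosen large and then $\zeta$ small. Call $b$ \emph{outer} if
$d_b=K$ and \emph{inner} otherwise. Inner components have $w_b\ge e^{-K^2}$,
and $Z=\sum_bw_b\le C(1+t-t')^6$. Set
\begin{equation}
Y_b=w_bX_b,\qquad|Y|^2=\sum_bY_b^2,\qquad Q=\sum_{b,b'}P_{bb'}Y_bY_{b'}.
\end{equation}
These sums converge in norm. Inequalities between matrices pass to the
corresponding forms in $Y$, so $c|Y|^2\le Q\le C|Y|^2$.

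The linear part of $DY$ is $(w\A_{t'}w^{-1}-d^2)Y$. A matrix element of
$\A_{t'}$ from $b'$ to $b$ either moves a site by at most the hopping range, or
carries an on-site entry at $x$ to the pair $\{x,y\}$ with a coefficient
$O(|f(x-y)|)$. In the second case $0\le|b|-|b'|\le|x-y|$, and so
$w_b\le w_{b'}$. Therefore
\begin{equation}
\|w\A_{t'}w^{-1}-\A_{t'}\|^2+\|[d,\A]\|^2\le
C_K\Big(\zeta^2+\sum_xf(x)^2\min\{1,\zeta|x|\}^2\Big).
\end{equation}
This tends to zero with $\zeta$, because $\sum_xf(x)^2\le1$. Using
\eqnref{eq:P} and $Pd^2+d^2P=2dPd+[d,[d,P]]$, we find that for small $\eta$ and
$\zeta$ the linear part contributes to $DQ$ at most
\begin{equation}
2\gamma'Q-\tfrac12|Y|^2-cK^2\sum_{b\text{ outer}}Y_b^2.
\label{eq:linpart}
\end{equation}
By the Cauchy--Schwarz inequality, the nonlinear part contributes at most
\begin{equation}
\tfrac12|Y|^2+C\sum_bw_b^2\Nl_b^\dagger\Nl_b\le
\tfrac12|Y|^2+C\sum_b\sum_{e\sim b}Y_bX_e^2Y_b,
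\label{eq:nonlinpart}
\end{equation}
where $e\sim b$ runs over the on-site components at the sites of $b$. Monomials
of the second kind have been absorbed in the terms with on-site $b$, using
$w_b\le w_e$ and $\sum_x f(x)^2\le1$. The constants in
Eqns.~\ref{eq:linpart} and~\ref{eq:nonlinpart} do not depend on $K$ or $\zeta$.

For outer $b$ we use $X_e^2\le C$, and choose $K$ so that
\eqnref{eq:linpart} absorbs these terms. If $b$ is inner then so is $e$, and
$X_e^2\le C_KQ$. The inner terms are thus bounded by a constant times
\begin{equation}
\sum_bY_bQY_b\le C\sum_{b,b'}P_{bb'}Y_bQY_{b'}=CQ^2+O(Z^4/N).
\end{equation}
Including the errors in Eqns.~\ref{eq:eom} and~\ref{eq:product}, we arrive at
the operator inequality
\begin{equation}
DQ\le2\gamma'Q+CQ^2+CZ^4/N.
\label{eq:riccati}
\end{equation}

Now let $\Lambda=e^{2\gamma'(t-t')}$, $F=\Lambda Q$ and $G=(1+F)^{-1}$.
Applying \eqnref{eq:product} to $G(1+F)=1$ gives
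\begin{equation}
D(1-G)=G(DF)G-r\sum_JG[F,J]^\dagger G[F,J]G\le G(DF)G.
\end{equation}
The derivative of $\Lambda$ cancels the term $2\gamma'Q$, and
$GF^2G=(1-G)^2\le1-G$. Hence
\begin{equation}
D(1-G)\le C\Lambda^{-1}(1-G)+C\Lambda Z^4/N.
\end{equation}
Since $\int_s^t\Lambda^{-1}\dd t'\le1/(2\gamma')$, Gronwall's inequality yields
\begin{equation}
\langle1-G\rangle_t\le C\langle1-G\rangle_s+C(1+\tau)^{24}\lambda^2/N.
\label{eq:gronwall}
\end{equation}
At time $t$ we have $w_{b_0}=\Lambda=1$ and $\|Q\|\le C$, so
$X_{b_0}^2\le C(1-G)$. At time $s$ put $y_b=\lambda w_bX_b$ and
$G_1=(1+\sum_by_b^2)^{-1}$. Inversion reverses operator inequalities, so
$1-G\le C(1-G_1)$ and
\begin{equation}
1-G_1=\sum_by_bG_1y_b+\tfrac12\sum_b[y_b,[y_b,G_1]]
\le\sum_b\frac{y_b^2}{1+y_b^2}+\frac{CZ^3\lambda^6}{N^2},
\end{equation}
where the double commutators are estimated by \eqnref{eq:comm}. By
\eqnref{eq:hyp} and $\lambda^4\le N$, the expectation value is at most
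$BZ+CZ^3\lambda^2/N$. With \eqnref{eq:gronwall} this proves the Lemma.

Part (i) follows by iteration. Since $u$ has bounded variation, $[0,t]$ splits
into a number of steady intervals that is bounded independently of $N$. We may
require that $\lambda\le N^{1/4}$ on each, and that $\gamma(u)$ varies there by
at most $\varepsilon$. The choice $B=\lambda^2S(s)$ always satisfies
\eqnref{eq:hyp}, so each interval multiplies $S+1/N$ by at most
$C(\ln N)^{24}\lambda^2$. Thus
\begin{equation}
S(t)\le(\ln N)^{C}N^{-1+4\varepsilon t_0}
\exp\Big(2\int_0^t\gamma(u(s))\,\dd s\Big).
\end{equation}
As $\varepsilon$ is arbitrary, \eqnref{eq:upper} holds for $S$, and hence for
$M$.

\emph{The onset of magnetization} requires a lower bound with no loss of
factors $N^{o(1)}$. We use a bootstrap of the kind that proves nonlinear
instability in classical kinetic theory~\cite{Instability}. The logarithmic
onset time itself is familiar from the decay of unstable
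states~\cite{Suzuki77}. Write $\gamma=\gamma(u_0)$, and fix
$\varepsilon\le\gamma/100$ with $2(\gamma-2\varepsilon)t_0>1$. Take $\eta$ so
small that the whole ramp is steady and $\gamma(u)\le\gamma+\varepsilon$.

We first find the amplitude predicted by the linear flow. Let
$\Omega=\{q:\gamma_q\ge\gamma-\varepsilon\}$. For $q\in\Omega$ the unstable
eigenvector is $v_q=iu_0(f_k-f_{k+q})/(\gamma_q+i\omega)$, with $\int_kv_q=1$.
Use its spectral projection to write $\xi=Av_q+z$. The rest of the spectrum
lies in the closed left half-plane, so the construction of \eqnref{eq:P} gives
a norm for $z$, equivalent to the original one uniformly in $q$, in which
\begin{equation}
|\dot A-\gamma_qA|\le C\eta(|A|+\|z\|),\qquad
\partial_t\|z\|\le\tfrac12\gamma\|z\|+C\eta(|A|+\|z\|).
\end{equation}
The solution $\xi_q(t)=U_q(t,0)v_q$ therefore has $\|z\|\le C\eta|A_q|$ and
$|\dot A_q/A_q-\gamma_q|\le C\eta$. Write any other solution as
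$\beta(t)\xi_q+z'$, where $z'$ has no $v_q$ component. Projecting its equation
on $v_q$ gives $|\dot\beta A_q|\le C\eta\|z'\|$, so $z'$ grows at a rate of at
most $\gamma/2+C\eta$. Then $\dot\beta$ decays exponentially, and
$\|U_q(t,s)\|\le C|A_q(t)/A_q(s)|$. On all remaining fibers the construction of
\eqnref{eq:P} gives $\|U_q(t,s)\|\le Ce^{(\gamma-3\varepsilon/4)(t-s)}$ for
small $\eta$. We define $\delta(t)$ by the first of the relations
\begin{equation}
\delta(t)^2=\frac1N\int_{q\in\Omega}|A_q(t)|^2,\qquad
\gamma-2\varepsilon\le\frac{\dot\delta}{\delta}\le\gamma+\varepsilon,\qquad
N\delta^2\ge c\,e^{(2\gamma-\varepsilon)t}.
\label{eq:delta}
\end{equation}
The other two follow from the bound on $\dot A_q/A_q$, the last by integrating
over a neighborhood of a maximum of $\gamma_q$.

Let $X(\phi)=\sum_b\phi_bX_b$ have a bounded number of bounded real
coefficients, and put $\phi_s=U(t,s)^*\phi$. Then
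\begin{equation}
\|\phi_s\|_2^2\le CN\delta(t)^2e^{-\gamma s},\qquad
\|\phi_s\|_1\le C(1+t-s)^3(1+\|\phi_s\|_2)\le Ce^{(\gamma+2\varepsilon)(t-s)}.
\label{eq:phi}
\end{equation}
The first bound is the integral of the fiber estimates. For the second, note
that $\A_t^*$ is bounded on $\ell^1$ and enlarges the set of sites involved by
at most the hopping range. The terms of its Dyson series beyond order
$C(1+t-s)$ have a bounded sum, and the others occupy $O((1+t-s)^6)$ components.

In the initial state $X(\phi_0)$ has variance
$\Sigma^2=N^{-1}\Tr[f\phi_0(1-f)\phi_0]\le C\delta(t)^2$. If
$X(\phi)=m_z(0)$, then also
\begin{equation}
\Sigma^2\ge c\,\delta(t)^2.
\label{eq:var}
\end{equation}
Indeed, the trace weights $|\phi_0(k+q,k)|^2$ by
$\frac12(f_k+f_{k+q}-2f_kf_{k+q})\ge\frac12(f_k-f_{k+q})^2$, which is at least
$c|v_q(k)|^2$ for $q\in\Omega$. The pairing of that fiber of $\phi_0$ with
$v_q$ has modulus $|\int_k\xi_q(t)|\ge|A_q(t)|/2$. The Cauchy--Schwarz
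inequality then gives \eqnref{eq:var}.

We next show that the exact fluctuations are nearly Gaussian, \emph{provided}
that
\begin{equation}
S(s)\le\delta(s)^{3/2}\qquad\text{for all }s\le t.
\label{eq:boot}
\end{equation}
Let $O=\lambda X(\phi_s)$ with $0<\lambda\le1/\delta(t)$. The linear terms
cancel in $DO=\lambda\sum_b\phi_{s,b}[\Nl_b+O(1/N)]$. Applying
\eqnref{eq:product} to $\partial_ve^{ivO}=iOe^{ivO}$ and integrating in $v$
gives
\begin{equation}
\Big\|De^{iO}-i\int_0^1e^{i(1-v)O}(DO)e^{ivO}\dd v\Big\|\le
r\sum_J\|[O,J]\|^2\le\frac{C\Gamma\lambda^2\|\phi_s\|_2^2}{N}.
\end{equation}
The last step uses
$\|[O,\psi_{x\alpha\sigma}]\|\le\lambda\|\phi_s(x,\cdot)\|_2/N$. Similarly,
$\|[X_b,e^{ivO}]\|\le C\lambda\|\phi_s\|_2/N\le CN^{-1/2}$ for $|v|\le1$. Each
monomial of $\Nl_b$ has a factor $X$ at both ends, so the Cauchy--Schwarz
inequality bounds its contribution by $C[S(s)+1/N]$. By
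Eqns.~\ref{eq:delta}, \ref{eq:phi} and~\ref{eq:boot}, the total contribution of
$DO$ is at most
\begin{equation}
C\lambda\int_0^te^{(\gamma+2\varepsilon)(t-s)}\delta(s)^{3/2}\dd s\le
C\lambda\,\delta(t)^{3/2}.
\end{equation}
At $s=0$, $O$ is a sum of $N$ independent, identically distributed, centered
terms of norm at most $C\lambda\|\phi_0\|_1/N$. Taylor expansion shows that
$\langle e^{iO}\rangle_0$ differs from $e^{-\lambda^2\Sigma^2/2}$ by at most
$C(\lambda\delta)^3(\ln N)^9/\sqrt N$. Collecting the errors, with
$\delta=\delta(t)$,
\begin{equation}
\big|\langle e^{i\lambda X(\phi)}\rangle_t-e^{-\lambda^2\Sigma^2/2}\big|\le
C\lambda\delta^{3/2}+\frac{C\lambda^2\delta^2}{\ln N}.
\label{eq:clt}
\end{equation}
In particular
$\langle1-\cos\lambda X_b\rangle_t\le C(\lambda^2\delta^2+\lambda\delta^{3/2})$,
which also holds trivially for $\lambda\delta>1$. The identity
$y^2/(1+y^2)=\int_0^\infty e^{-v}(1-\cos vy)\,\dd v$ turns this into
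\begin{equation}
\Big\langle\frac{\lambda^2X_b^2}{1+\lambda^2X_b^2}\Big\rangle_t\le
C\big(\lambda^2\delta^2+\lambda\delta^{3/2}\big)\qquad\text{for all }\lambda>0.
\label{eq:tail}
\end{equation}

We can now prove \eqnref{eq:boot} for as long as $\delta(t)\le\delta_0$, a
small constant independent of $N$. If $\delta=\delta(t)\le N^{-1/8}$, part (i)
for $S$ and \eqnref{eq:delta} give
\begin{equation}
S(t)\le N^{o(1)}\delta^2e^{6\varepsilon t}\le N^{3/98+o(1)}\delta^2\le\delta^{3/2}.
\end{equation}
If $N^{-1/8}<\delta\le\delta_0$, let $s$ be the earlier time at which
$\delta(s)=\delta^2$. By \eqnref{eq:delta}, $\tau=t-s$ lies between two
positive multiples of $|\ln\delta|$. We may therefore assume, by induction on
time steps of fixed length, that \eqnref{eq:boot} holds up to $s$. Moreover
$\lambda=e^{(\gamma+\varepsilon)\tau}\le\delta^{-1.04}\le N^{1/4}$. Then
\eqnref{eq:tail} at time $s$ supplies \eqnref{eq:hyp} with
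$B=C(\lambda^2\delta^4+\lambda\delta^3)$, while $1/N\le\delta^8$. For small
$\delta_0$ the Lemma gives
\begin{equation}
S(t)\le C|\ln\delta|^{24}\delta^{1.9}\le\delta^{3/2},
\end{equation}
which closes the induction.

Define $t_N$ by $\delta(t_N)=\delta_0$. Our choice of $\varepsilon$ ensures
that $t_N\le t_0\ln N$ for large $N$. Taking $\lambda=1/\delta_0$ in
\eqnref{eq:clt} and using \eqnref{eq:var},
\begin{equation}
\frac{\langle m_z^2\rangle_{t_N}}{2\delta_0^2}\ge
\big\langle1-\cos(m_z/\delta_0)\big\rangle_{t_N}\ge
1-e^{-c}-C\delta_0^{1/2}-o(1).
\end{equation}
For small $\delta_0$ the right side is bounded below by a positive constant. If
$u\equiv u_0$, then $\dot A_q/A_q=\gamma_q+O(1/\ln N)$, and Laplace's method
gives $\ln(N\delta^2)=2\gamma t+o(t)$. This fixes $t_N$ and proves (ii).

The Hamiltonian conserves the mean of the density $n=\tr\rho(x,x)$, so
$|\partial_t\langle n-2n_0\theta\rangle|\le C\Gamma(\sqrt S+1/N)$. Hence the
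true surviving fraction is $\theta+o(1)$ while the exponent in
\eqnref{eq:tradeoff} is negative, and also up to $t_N$ in part (ii). It can
only decrease afterwards, so \eqnref{eq:survival} refers to the actual number
of atoms.

\emph{The persistence of order} follows from energy conservation. Let
$\kappa=T=0$, and let $p_k\in[0,2]$ be the number of particles above, or holes
below, the Fermi level $\mu$, per flavor. The excess kinetic energy per site
and flavor is $\Delta=\int_k|E_k-\mu|p_k$. We claim that
\begin{equation}
M\le C\Big(\int_kp_k+\frac1N\Big).
\end{equation}
By isotropy it suffices to consider $m_z$. In terms of particles and holes,
$m_z$ consists of flavor averages of bilinears with an annihilator on the
right, and a pair creation term $R^\dagger$. Each of the former, including $R$,
has $\langle R^\dagger R\rangle\le C\int_kp_k$. The claim follows because
$[R,R^\dagger]=O(1/N)$. The volume of the shell $|E_k-\mu|<\varepsilon$
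vanishes with $\varepsilon$, so $M(t_N)\ge c$ implies that $\Delta(t_N)$ is
bounded below by a positive constant.

The interaction energy per site and flavor is $g(n_0^2-I)+O(1/N)$, where
$I=n_0^2-\frac14\langle n^2-\mathbf m^2\rangle$. Since
$\langle n\rangle=2n_0$, we have $I\le M/4$. Conservation of the energy density
before $t_N$ gives $\Delta(t_N)=gI(t_N)+O(1/N)$. Conservation after $t_N$ then
gives
\begin{equation}
\frac{g'}4M(t)\ge g'I(t)=\Delta(t)+\frac{g'-g}{g}\Delta(t_N)+O(1/N),
\end{equation}
uniformly in $t$. As $\Delta(t)\ge0$, this proves (iii).

\emph{The defects and the trap} can be described without further input. Let
$u\equiv u_0$, and consider long times at which $\delta\to0$. By
\eqnref{eq:clt}, $\mathbf m/\delta$ approaches a Gaussian field with three
independent components, whose spectrum concentrates on the maxima of
$\gamma_q$. Suppose that the band has cubic symmetry and that these maxima have
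a common length $q_*$. Halperin's formula for the zeros of a Gaussian
field~\cite{Halperin} then gives a density $q_*^3/(3^{3/2}\pi^2)$ of monopoles
and antimonopoles in the Fourier interpolation of the limiting field. For a
parabolic band near threshold, $q_*\simeq2\kF\sqrt{u_0/\gS-1}$~\cite{Babadi09},
and the texture consists of large ferromagnetic domains. For other bands $q_*$
need not be small, and the theorem then describes a spin density wave.

To include a harmonic trap, add a potential $\varpi^2x^2/2$ and let
$\varpi\to0$ at fixed $N$, $t$ and $\varpi x$. Near $x$ the potential tends to
a constant, so the initial state converges locally to a uniform one. The local
dynamics converges too, because the Lieb--Robinson bound is unaffected by
on-site terms. The theorem therefore applies at each point of a wide trap, with
the local chemical potential and loss coefficient.

\emph{Comparison with experiment} requires an extrapolation to $N=1$ and rapid
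loss, so the following estimate is only indicative. For $E_k=k^2/2$ at $T=0$,
the numerator in \eqnref{eq:chi} integrates to $n_0q^2$, and
$n_0\gS=\kF^2/3$. Jensen's inequality in the variable $\omega^{-2}$, together
with the static Lindhard function, gives
\begin{equation}
\frac1{\chi_q(z)}\ge\frac1{\chi_q(0)}+\frac{z^2}{n_0q^2}\ge
\gS\Big(1+\frac{q^2}{12\kF^2}+\frac{3z^2}{\kF^2q^2}\Big)\ge
\gS\Big(1+\frac{z}{2\EF}\Big).
\end{equation}
Thus $\gamma(u)\le2\EF(u/\gS-1)_+$. Writing
$\Gamma=\Gamma_{\text S}(g/\gS)^6$, every ramp has
\begin{equation}
\int\gamma\,\dd t\le\frac{5^5}{2\cdot6^6}\,\frac{\EF}{\Gamma_{\text S}}\,(1-\theta^4).
\end{equation}
The loss formula of Ref.~\cite{CS09} at $\kF a=\pi/2$, with mean kinetic energy
$3\EF/5$, gives
$\Gamma_{\text S}=\frac{111}4(\pi/24)^2\,\frac35\EF\approx0.29\EF$. The
integrated growth is then below $0.12$, whereas polarizing even ten atoms out of
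random noise would need about $\frac12\ln10\approx1.2$. This agrees with the
absence of domains in Ref.~\cite{Sanner12}, and suggests that the defect stage
assumed in Ref.~\cite{CS09} is not reached.

In conclusion, we have determined exactly when magnetization can outrun
three-body loss in a Fermi gas with many flavors. The critical loss coefficient
is \eqnref{eq:kc}, the best possible surviving fraction is
\eqnref{eq:survival}, and \eqnref{eq:optimal} is a ramp that attains it. The
proof concerns large $N$ and, apart from part (iii), times of order $\ln N$. It
does not cover the resonant two-component gas with its bound state, and it
leaves open the later coarsening of the domains.

\end{document}
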